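\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1. #2.} }

\begin{document}

\title[Non-uniqueness in minimal-time Mean Field Games]{Non-uniqueness and exact asymptotics in second order local minimal-time Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
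We study the Mean Field Game in which diffusing agents leave a bounded domain in minimal expected time, under a speed limit that depends on the local density. Ducasse, Mazanti, and Santambrogio proved that equilibria exist and converge in large time, and left uniqueness open. We show that uniqueness fails in every dimension $d\ge2$, even in a ball, with a smooth radial initial density and an analytic, strictly decreasing speed limit: there is then a continuum of non-radial equilibria. Uniqueness does hold for small densities when the limiting value function has non-degenerate critical points, as it has in a ball. In every bounded $C^2$ domain, we also find the exact exponential rate and the asymptotic profiles shared by all equilibria.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean Field Games (MFGs), which go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e, and Caines \cite{HMC}, describe Nash equilibria among infinitely many small agents by coupling a backward equation for a value function with a forward equation for a density. In the minimal-time MFGs of Mazanti and Santambrogio \cite{MS}, which model evacuation, each agent wants to leave a domain $\Omega\subset\R^d$ as quickly as possible, and the crowd limits its speed. Ducasse, Mazanti, and Santambrogio \cite{DMS} added independent Brownian noises and took the speed limit to be a function $\kappa(\rho)$ of the local density. Their equilibria solve
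\begin{equation}\label{MFG}
\left\{
\begin{aligned}
&\partial_t\rho-\nu\Delta\rho-\nabla\cdot\Big(\rho\kappa(\rho)\frac{\nabla\varphi}{|\nabla\varphi|}\Big)=0&&\text{in }Q:=(0,\infty)\times\Omega,\\
&-\partial_t\varphi-\nu\Delta\varphi+\kappa(\rho)|\nabla\varphi|=1&&\text{in }Q,\\
&\rho(0)=\rho_0\text{ in }\Omega,\qquad\rho=\varphi=0&&\text{on }(0,\infty)\times\partial\Omega.
\end{aligned}
\right.
\end{equation}
Their main theorem \cite[Theorem~4.2]{DMS} concerns a bounded $C^2$ domain, a continuous, bounded, positive $\kappa$, and $0\le\rho_0\in L^1$. It states that \eqref{MFG} has at least one solution with $\varphi$ bounded, and that all such solutions satisfy $\rho(t)\to0$ and $\varphi(t)\to\Psi$ uniformly, where
\begin{equation}\label{Psi}
-\nu\Delta\Psi+\kappa(0)|\nabla\Psi|=1\text{ in }\Omega,\qquad\Psi=0\text{ on }\partial\Omega.
\end{equation}
They also obtain convergence in $H^1_0$ and, for H\"older $\kappa$, an exponential bound with an unspecified rate. Uniqueness is explicitly left open. The later asymptotic results of \cite{Maz} concern first order models with non-local interaction.

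The usual uniqueness criteria do not cover \eqref{MFG}. For congestion Hamiltonians $\rho^{-a}|p|^b$, the Lasry--Lions argument requires $a\le4(b-1)/b$ \cite{AP,Gra}, which allows no congestion when $b=1$. The uniqueness theorem of \cite{GM} for a generalized Hughes model also relies on monotonicity, and the small data theorem of Bardi and Fischer \cite{BF} needs a smooth Hamiltonian. On the other hand, the standard examples of multiple equilibria for a single population, such as \cite{BF,Cir,RG}, reward imitation or aggregation. When $\kappa$ is decreasing, agents can only hinder each other, so one could still hope for uniqueness.

We show that uniqueness fails nevertheless, and we sharpen the theorem of \cite{DMS} in two further ways.
\begin{itemize}
\item In any ball of $\R^d$, $d\ge2$, and for any $\nu>0$, there are an analytic, strictly decreasing $\kappa$ and a smooth radial $\rho_0$ for which \eqref{MFG} has a continuum of solutions (Theorem~\ref{th:non}).
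\item If $\kappa$ is Lipschitz and the critical points of $\Psi$ are non-degenerate, the solution is unique for small $\rho_0$ (Theorem~\ref{th:small}).
\item If $\kappa$ is differentiable at $0$ and $\rho_0\ne0$, every solution satisfies
\[
\rho(t)=c_*e^{-\lambda t}\pi+o(e^{-\lambda t})\text{ in }L^\infty,\qquad
\varphi(t)=\Psi+c_*e^{-\lambda t}\chi+o(e^{-\lambda t})\text{ in }C^1,
\]
where $\lambda$ is a principal eigenvalue and only the constant $c_*>0$ depends on the solution. The rate and the profile of $\rho$ are identified for merely continuous $\kappa$ as well (Theorem~\ref{th:asym}).
\end{itemize}
The function $\kappa$ of the counterexample is built for the purpose. Uniqueness for large data remains open in dimension one, and for particular laws $\kappa$.

The counterexample rests on the fact that, in one-dimensional traffic, delays do not form a monotone operator of the masses. This phenomenon, and multiple equilibria, are known for dynamic traffic assignment on networks \cite{MoS,Iryo}. We compute delays through cumulative counts and the Hopf--Lax formula, as is customary in traffic theory \cite{Dag}. We break the symmetry by a topological argument on spherical harmonics, in the spirit of \cite{SW}; bifurcation methods were used for MFGs in \cite{Cir}.

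Section~\ref{sec:pre} collects linear estimates. Section~\ref{sec:asym} treats large times and small densities. Section~\ref{sec:ball} contains the counterexample, except for a statement on a one-dimensional conservation law, which is proved in the appendix.

\section{Preliminary results}\label{sec:pre}

Throughout, $\Omega$ is bounded, open, connected, and $C^2$, the function $\kappa:\R\to(0,\infty)$ is continuous and bounded, and $0\le\rho_0\in L^1(\Omega)$. We put $\kappa_0=\kappa(0)$ and $f(z)=z\kappa(z)$. Equations in $\Omega$ carry zero Dirichlet conditions. We write $\|\cdot\|_p$ for $L^p$ norms and $\cC^\alpha$, $\cC^{2+\alpha}$ for parabolic H\"older spaces of bounded functions. We use freely the classical theory of linear parabolic equations: maximum principles, local boundedness, Harnack's inequality, and H\"older, $W^{2,1}_q$, and Schauder estimates \cite{AS,LSU}.

\begin{definition}[\cite{DMS}]
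A \emph{solution} of \eqref{MFG} is a pair $(\rho,\varphi)$, with $\varphi$ bounded, that solves the system weakly with $-\nabla\varphi/|\nabla\varphi|$ replaced by a measurable field $n$ such that $|n|\le1$ and $n\cdot\nabla\varphi=-|\nabla\varphi|$.
\end{definition}

If $n_1,n_2$ are associated in this way with $\varphi_1,\varphi_2$, then
\begin{equation}\label{dn}
|n_1-n_2|\le2\min\{1,|\nabla\varphi_1-\nabla\varphi_2|/|\nabla\varphi_2|\}\quad\text{where }\nabla\varphi_2\ne0.
\end{equation}

\subsection{Fokker--Planck equation}

For a bounded field $b$, let $\cS_b(t,s)$ be the solution operator of $\partial_tu-\nu\Delta u+\nabla\cdot(bu)=0$ from time $s$ to time $t$.

\begin{proposition}\label{pr:FP}
Let $|b|\le b_0$, $1\le p\le q\le\infty$, $a=\frac d2(\frac1p-\frac1q)$, and $\tau=t-s>0$. There are $C,\gamma>0$, depending on $b$ only through $b_0$, such that
\[
\|\cS_b(t,s)u\|_q\le C\tau^{-a}e^{-\gamma\tau}\|u\|_p,\qquad
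\|\cS_b(t,s)\nabla\cdot F\|_q\le C\tau^{-a-1/2}e^{-\gamma\tau}\|F\|_p.
\]
\end{proposition}

\begin{proof}
For $\tau\le1$ and $b=0$, this follows from the Gaussian bounds on the Dirichlet heat kernel and its gradient. Duhamel's formula and the singular Gronwall lemma extend it to bounded $b$ when $a<1/2$, and composition removes this restriction. For $A$ large, $W=A-e^{(b_0+1)x_1/\nu}$ satisfies $W\ge1$ and $\nu\Delta W+b\cdot\nabla W\le-\gamma W$ for some $\gamma>0$. Hence $\int W|u|$ decays exponentially along solutions, which settles the case $\tau>1$.
\end{proof}

\subsection{Hamilton--Jacobi--Bellman equation}

Let $q>d$ and $g\in L^\infty(0,\infty;L^q)$. By duality, the equation
\begin{equation}\label{back}
-\partial_tv-\nu\Delta v-b\cdot\nabla v=g\quad\text{in }Q
\end{equation}
has exactly one bounded solution, $v(t)=\int_t^\infty\cS_b(s,t)^*g(s)\,ds$. Proposition~\ref{pr:FP} and the $W^{2,1}_q$ estimates give
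\begin{equation}\label{backest}
\|v(t)\|_{C^1}\le C\sup_{s\ge t}\|g(s)\|_q,\qquad
\|\nabla v\|_{\cC^\alpha(\overline Q)}\le C_\alpha\|g\|_\infty\quad(0<\alpha<1).
\end{equation}
For bounded $K\ge0$, the equation
\begin{equation}\label{HJB}
-\partial_t\varphi-\nu\Delta\varphi+K|\nabla\varphi|=1\quad\text{in }Q
\end{equation}
has a bounded solution, obtained as a limit of finite-horizon solutions as in \cite{DMS}. If $\varphi_1,\varphi_2$ correspond to $K_1,K_2$, then $v=\varphi_1-\varphi_2$ solves \eqref{back} with
\begin{equation}\label{diff}
b=-K_1\frac{\nabla\varphi_1+\nabla\varphi_2}{|\nabla\varphi_1|+|\nabla\varphi_2|},\qquad g=(K_2-K_1)|\nabla\varphi_2|,
\end{equation}
where $0/0=0$. In particular, the bounded solution is unique.

\begin{lemma}\label{le:crit}
The solution of \eqref{Psi} satisfies $|\{|\nabla\Psi|\le s\}|\le Cs$ for all $s>0$.
\end{lemma}

\begin{proof}
We may take $s$ small. By Hopf's lemma, $A_s=\{|\nabla\Psi|\le s\}$ then lies in a fixed compact subset of $\Omega$. Let $0\le\zeta\in C_c^\infty(\Omega)$ equal $1$ on that subset. Since $\Psi\in H^2$, the equation shows that $u=\partial_i\Psi$ has $\Delta u\in L^2$. Multiplying $\Delta u$ by $\zeta\max\{-s,\min\{u,s\}\}$ and integrating gives $\int_{A_s}|\nabla u|^2\le Cs$. Hence $\int_{A_s}(\Delta\Psi)^2\le Cs$, while $-\nu\Delta\Psi\ge1/2$ on $A_s$.
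\end{proof}

\section{The MFG system for large times and small densities}\label{sec:asym}

\subsection{Exact asymptotic behavior}

By Lemma~\ref{le:crit}, the field $V_\infty=-\kappa_0\nabla\Psi/|\nabla\Psi|$ is defined almost everywhere. Let $\cL=-\nu\Delta-V_\infty\cdot\nabla$. Its Dirichlet semigroup is compact, positive, and irreducible. The Krein--Rutman theorem gives $\lambda>0$ and positive functions $\xi,\pi$ with
\[
\cL\xi=\lambda\xi,\qquad\cL^*\pi=\lambda\pi,\qquad\int\pi=\int\pi\xi=1,
\]
and a spectral gap: for some $\gamma>0$ and all $T\ge1$,
\begin{equation}\label{gap}
\Big\|e^{\lambda T}\cS_{V_\infty}(T,0)u-\pi\int u\xi\Big\|_\infty\le Ce^{-\gamma T}\|u\|_\infty.
\end{equation}
Moreover $\xi\in W^{2,q}$ for all $q<\infty$. By Hopf's lemma, $\nabla\xi\ne0$ on $\partial\Omega$, so $\xi$ is comparable to the distance to $\partial\Omega$.

\begin{theorem}\label{th:asym}
Let $(\rho,\varphi)$ be any solution of \eqref{MFG} with $\rho_0\neq0$. The following hold as $t\to\infty$.
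\begin{enumerate}
\item[(a)] $t^{-1}\log\|\rho(t)\|_1\to-\lambda$, and $\rho(t)/\|\rho(t)\|_1\to\pi$ uniformly.
\item[(b)] If $\kappa$ is H\"older continuous at $0$, then $e^{\lambda t}\rho(t)\to c_*\pi$ uniformly, for some $c_*>0$.
\item[(c)] If $\kappa$ is differentiable at $0$, then $e^{\lambda t}(\varphi(t)-\Psi)\to c_*\chi$ in $C^1(\overline\Omega)$, where
\[
(\cL+\lambda)\chi=-\kappa'(0)\pi|\nabla\Psi|\text{ in }\Omega,\qquad\chi=0\text{ on }\partial\Omega.
\]
\end{enumerate}
\end{theorem}

Since $\chi\ne0$ when $\kappa'(0)\ne0$, the rate $\lambda$ is then optimal for $\varphi$ as well.

\begin{proof}
\step{1}{Convergence of the drift}
Fix $d<q<\infty$, and set $V=\kappa(\rho)n$, $v=\varphi-\Psi$, and $\delta(t)=\sup_{s\ge t}\|\kappa(\rho(s))-\kappa_0\|_\infty$. By Proposition~\ref{pr:FP}, $\delta(t)\to0$, exponentially so in case (b). The function $v$ solves \eqref{back} with $b$ as in \eqref{diff} and $g=(\kappa_0-\kappa(\rho))|\nabla\Psi|$, whence $\|v(t)\|_{C^1}\le C\delta(t)$. The vector $b/\kappa(\rho)$ is a convex combination of $n$ and $V_\infty/\kappa_0$. So \eqref{dn} bounds both $|V-V_\infty|$ and $|b-V_\infty|$ by $C\min\{1,\delta/|\nabla\Psi|\}$, and Lemma~\ref{le:crit} yields
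\begin{equation}\label{drift}
\|V(t)-V_\infty\|_q+\|b(t)-V_\infty\|_q\le C\delta(t)^{1/q}.
\end{equation}

\step{2}{The principal mode controls the density}
Let $a(t)=\int\rho(t)\xi$ and $W=e^{A\xi}-1$. Since $\nabla\xi\ne0$ near $\partial\Omega$, for $A$ large we have
\[
\nu\Delta W+V\cdot\nabla W=Ae^{A\xi}\big(\nu A|\nabla\xi|^2+(V-V_\infty)\cdot\nabla\xi-\lambda\xi\big)\ge-CW.
\]
As $W$ is comparable to $\xi$, it follows that $a(t)>0$ and $a(t-1)\le Ca(t)$. By Proposition~\ref{pr:FP}, $\cS_V(t,t-1)^*u$ has Lipschitz constant at most $C\|u\|_1$. It vanishes on $\partial\Omega$, so it is bounded by $C\|u\|_1\xi$. By duality,
\begin{equation}\label{mode}
\|\rho(t)\|_\infty\le Ca(t-1)\le Ca(t)\qquad(t\ge1).
\end{equation}

\step{3}{Asymptotics of $\rho$}
By \eqref{drift} and \eqref{mode},
\[
a'=-\lambda a+\int\rho\,(V-V_\infty)\cdot\nabla\xi=\big(-\lambda+O(\delta^{1/q})\big)a.
\]
Thus $t^{-1}\log a(t)\to-\lambda$, and in case (b) $e^{\lambda t}a(t)$ has a limit $c_*\in(0,\infty)$. For fixed $T\ge1$, Duhamel's formula and \eqref{gap}--\eqref{mode} give
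\[
\big\|e^{\lambda T}\rho(t+T)/a(t)-\pi\big\|_\infty\le Ce^{-\gamma T}+C_T\delta(t)^{1/q}.
\]
Letting $t\to\infty$ and then $T\to\infty$, we get $\rho(t)/\|\rho(t)\|_1\to\pi$ uniformly. Hence $a(t)/\|\rho(t)\|_1\to1$, and (a) and (b) follow.

\step{4}{Asymptotics of $\varphi$}
In case (c), part (b) gives $\delta(t)=O(e^{-\lambda t})$. The function $z=v-c_*e^{-\lambda t}\chi$ solves
\[
-\partial_tz+\cL z=(b-V_\infty)\cdot\nabla v+\big(\kappa_0-\kappa(\rho)+c_*\kappa'(0)e^{-\lambda t}\pi\big)|\nabla\Psi|.
\]
The right-hand side is $o(e^{-\lambda t})$ in $L^q$, and \eqref{backest} concludes the proof.
\end{proof}

\subsection{Uniqueness for small densities}

In a ball centered at $0$, the function $\Psi$ depends only on $r=|x|$, and
\begin{equation}\label{P0}
P_0(r):=-\Psi'(r)=\frac1\nu\int_0^r(s/r)^{d-1}e^{-\kappa_0(r-s)/\nu}\,ds.
\end{equation}
The next theorem therefore applies to balls and intervals.

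\begin{theorem}\label{th:small}
Let $\kappa$ be Lipschitz and $0<\alpha<1$. Assume that $D^2\Psi$ is invertible at every critical point of $\Psi$. Then there is $\delta_0>0$ such that \eqref{MFG} has exactly one solution whenever $\|\rho_0\|_{C^\alpha(\overline\Omega)}\le\delta_0$.
\end{theorem}

\begin{proof}
Existence is given by \cite{DMS}. Every solution has $\|\rho\|_\infty+\sup_t\|\varphi(t)-\Psi\|_{C^1}\le C\delta_0$. Interior H\"older and Schauder estimates bound $\varphi(t)$ in $C^{2,\alpha'}_{\rm loc}$ for some $\alpha'>0$, uniformly in $t\ge0$. By interpolation, $\varphi(t)$ is uniformly close to $\Psi$ in $C^2_{\rm loc}$ when $\delta_0$ is small. The critical points of $\Psi$ are interior and finite in number. On a fixed ball around each of them, we thus have $|\nabla\varphi(t,x)-\nabla\varphi(t,x')|\ge c|x-x'|$, and outside these balls $|\nabla\varphi|\ge c$. Hence
\begin{equation}\label{sub}
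|\{|\nabla\varphi(t)|\le s\}|\le Cs^d.
\end{equation}

Take two solutions and let $A=\sup_t\|\rho_1(t)-\rho_2(t)\|_{2d}$. By \eqref{backest} and \eqref{diff}, $|\nabla\varphi_1-\nabla\varphi_2|\le CA$. If $d\ge2$, then \eqref{dn} and \eqref{sub} give $\|n_1(t)-n_2(t)\|_p\le CA$ with $p=3d/4$. If $d=1$, the same holds with $p=1$, because $n_1=n_2$ where $|\nabla\varphi_2|>CA$. The difference $\rho_1-\rho_2$ solves the Fokker--Planck equation with drift $\kappa(\rho_1)n_1$, zero initial datum, and source
\[
-\nabla\cdot\big(\rho_2(\kappa(\rho_1)-\kappa(\rho_2))n_1+f(\rho_2)(n_1-n_2)\big).
\]
Since $\frac d2(\frac1p-\frac1{2d})<\frac12$, Proposition~\ref{pr:FP} gives $A\le C\delta_0A$. So $A=0$ if $\delta_0$ is small.
\end{proof}

\section{The MFG system in a ball}\label{sec:ball}

We now show that the smallness assumption in Theorem~\ref{th:small} cannot be removed.

\begin{theorem}\label{th:non}
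Let $d\ge2$, $\nu>0$, and let $\Omega\subset\R^d$ be a ball. There exist a bounded, positive, real analytic $\kappa$ and a radial $0\le\rho_0\in C_c^\infty(\Omega)$ such that:
\begin{enumerate}
\item[(a)] on $[0,\infty)$, $\kappa$ is strictly decreasing, and the flux $f$ is increasing and strictly concave;
\item[(b)] system \eqref{MFG} has a radial solution and a continuum of solutions with distinct non-radial densities.
\end{enumerate}
The ratio $\sup\kappa/\inf\kappa$ can be taken arbitrarily close to $1$.
\end{theorem}

The following picture guides the proof. The crowd starts on $k$ thin shells near the center. Changing direction is cheap only there, so each agent chooses a ray at the start and then follows it. Along a ray, the masses $m\in\R^k$ coming from the shells determine their mean delays $U(m)\in\R^k$. We arrange that $\det DU<0$. This reverses the fixed-point index of the radial solution in a suitable symmetry class, and forces another solution to exist.

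Rescaling space and time changes the radius and $\nu$ at will, and multiplies $\kappa$ by a constant. It therefore suffices to treat one ball $\Omega=B_L$ and one value of $\nu$. We write $r=|x|$, $e_r=x/r$, and $\nabla_\tau=\nabla-e_r\partial_r$.

\subsection{A criterion for symmetry breaking}

\begin{lemma}\label{le:rad}
Let $0\le K\in\cC^\alpha(\overline Q)$ be radial, with $K(t)\to\kappa_0$ uniformly. Then the bounded solution of \eqref{HJB} is radial and belongs to $\cC^{2+\alpha}(\overline Q)$, and $P=-\partial_r\varphi$ satisfies $cr\le P\le Cr$ with $c>0$.
\end{lemma}

\begin{proof}
Let $\varphi$ solve the linear equation \eqref{back} with $b=Ke_r$ and $g=1$. It suffices to prove the assertions for this function, since it then solves \eqref{HJB}. It is radial, $\partial_r\varphi$ is H\"older continuous by \eqref{backest}, and Schauder estimates give $\varphi\in\cC^{2+\alpha}(\overline Q)$. So $p=P/r$ is bounded and continuous. By \eqref{backest} and interpolation, $\varphi(t)\to\Psi$ in $C^2$, so $p\ge c$ for large $t$ by \eqref{P0}. Hopf's lemma gives $p>0$ at $r=L$. Differentiating the equation, we find
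\begin{equation}\label{eqP}
-\partial_tP=\nu\partial_r^2P+\partial_r\big((K+\nu(d-1)/r)P\big).
\end{equation}
Seen as a radial function on $\R^{d+2}$, $p$ is therefore a weak solution of
\begin{equation}\label{eqp}
-\partial_tp-\nu\Delta p=\nabla\cdot(Kpe_r)-\frac{d}{r}Kp.
\end{equation}
The origin is removable because $|\partial_rp|\le C/r$. Since $1/r\in L^{d+1}_{\rm loc}(\R^{d+2})$ and $d+1>(d+2)/2$, the maximum principle and Harnack's inequality of \cite{AS} apply. They give $p>0$ everywhere.
\end{proof}

In the rest of this subsection, $\kappa$ is real analytic, $\kappa'$ and $f'$ are bounded, and $\rho_0\in C_c^\infty(\Omega)$ is radial. By Lemma~\ref{le:rad}, \eqref{MFG} has exactly one solution with radial density. It is given by
\begin{equation}\label{radial}
\partial_t\rho-\nu\Delta\rho+\nabla\cdot(f(\rho)e_r)=0,\qquad
-\partial_t\varphi-\nu\Delta\varphi-K\partial_r\varphi=1,\qquad K=\kappa(\rho).
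\end{equation}
We linearize around it. Let $w=-\kappa'(\rho)P$, and let $X\subset L^\infty(Q)$ be the space of functions with no component on the spherical harmonics of degree one. For $\sigma\in X$, define a bounded function $\psi$, and then $\cK\sigma=\tilde\sigma$, by
\begin{equation}\label{lin}
\begin{aligned}
&-\partial_t\psi-\nu\Delta\psi-K\partial_r\psi=w\sigma,\\
&\partial_t\tilde\sigma-\nu\Delta\tilde\sigma+\nabla\cdot(f'(\rho)\tilde\sigma e_r)=\nabla\cdot\Big(\frac{f(\rho)}P\nabla_\tau\psi\Big),\qquad\tilde\sigma(0)=0.
\end{aligned}
\end{equation}
Since $\psi\in X$, we have $\nabla\psi(t,0)=0$, so $|\nabla\psi|\le C\|\sigma\|_\infty r^{3/4}$ by \eqref{backest}. The field $f(\rho)\nabla_\tau\psi/P$ is thus bounded in $L^{3d/2}(\Omega)$, with exponential decay in time. By Proposition~\ref{pr:FP} and H\"older estimates, $\cK$ is a compact operator on $X$.

The variables separate in \eqref{lin}. If $\Theta$ belongs to the space $H_\ell$ of spherical harmonics of degree $\ell\ne1$, then $\cK(\sigma(t,r)\Theta)=(\cK_\ell\sigma)(t,r)\Theta$, where $\cK_\ell$ is a compact operator on $L^\infty((0,\infty)\times(0,L))$, and $\cK_0=0$. Let $N_\ell$ be the total algebraic multiplicity of the eigenvalues of $\cK_\ell$ in $(1,\infty)$. When $I-\cK_\ell$ is invertible, its Leray--Schauder index is $(-1)^{N_\ell}$; see \cite{Dei} for degree theory.

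\begin{proposition}\label{pr:crit}
Suppose that, for some $\ell\ge2$, $I-\cK_\ell$ is invertible and $N_\ell$ is odd. Then, for some $s>0$, system \eqref{MFG} with initial datum $s\rho_0$ has a solution with non-radial density.
\end{proposition}

\begin{proof}
\step{1}{Non-degeneracy}
Replace $\rho_0$ by $s\rho_0$, $s\in\R$. By the analytic implicit function theorem in the Banach algebra $\cC^\alpha(\overline Q)$, with $\alpha$ small, $\rho$ and $K$ are analytic in $s$. The operator $-\partial_t-\nu\Delta-K\partial_r$ is then an analytic family of isomorphisms from the radial $\cC^{2+\alpha}$ functions vanishing at $r=L$ onto the radial $\cC^\alpha$ functions. Hence $P/r$ is analytic in $s$ with values in $L^\infty$, and so is $r/P$ by Lemma~\ref{le:rad}. The solution operators in \eqref{lin} depend analytically on their bounded drifts, so $\cK$ is analytic in $s$. It vanishes at $s=0$.

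By the analytic Fredholm theorem, $I-\cK$ is invertible for $s$ outside a discrete set. The hypothesis persists for $s$ near $1$. We may therefore assume from now on that $I-\cK$ is invertible on $X$.

\step{2}{Choice of a symmetry group}
The generalized eigenvectors of $\cK$ with eigenvalues in $(1,\infty)$ span a finite-dimensional, $O(d)$-invariant space, which is the sum over $\ell$ of $N_\ell$ copies of $H_\ell$. Let $\bar\ell\ge2$ be the largest $\ell$ with $N_\ell$ odd. For $j\ge2$, let $G_j$ be the product of the dihedral group of order $2j$, acting on $(x_1,x_2)$, and of $O(d-2)$, acting on the other variables $x'$. For $G=G_j$, the space $X^G$ of $G$-invariant bounded functions is contained in $X$, and the index of $I-\cK$ on it is
\[
(-1)^{\sum_\ell N_\ell\dim H_\ell^G}.
\]
The $G_j$-invariant polynomials are generated by $x_1^2+x_2^2$, $|x'|^2$, and $\operatorname{Re}(x_1+ix_2)^j$. So $\dim H_\ell^G$ is the same for $G_{\bar\ell}$ and $G_{\bar\ell+1}$ when $\ell<\bar\ell$, and differs by one when $\ell=\bar\ell$. The two indices are opposite. We fix the group $G$ for which the index is $-1$.

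\step{3}{A fixed-point map}
For $u\in X^G$, let $\varphi_u$ solve \eqref{HJB} with coefficient $\kappa(u)$. For $\delta>0$, let $\Phi_\delta(u)=\tilde\rho$ solve
\[
\partial_t\tilde\rho-\nu\Delta\tilde\rho+\nabla\cdot(f(\tilde\rho)n)=0,\qquad\tilde\rho(0)=\rho_0,\qquad
n=-\frac{\nabla\varphi_u}{\max\{|\nabla\varphi_u|,\delta r\}}.
\]
By Section~\ref{sec:pre}, $\Phi_\delta$ is continuous on $X^G$. Its values are uniformly H\"older continuous and decay exponentially, so they lie in a compact set independent of $\delta$. Hence $I-\Phi_\delta$ has degree $1$ on a large ball.

Let $\delta\le\frac12\inf(P/r)$ and $A=\|u-\rho\|_\infty\le1$. We claim that, uniformly in $\delta$,
\begin{equation}\label{taylor}
\|\Phi_\delta(u)-\rho-\cK(u-\rho)\|_\infty\le CA^2.
\end{equation}
Put $v=\varphi_u-\varphi$. By symmetry $\nabla v(t,0)=0$, so \eqref{backest} and \eqref{diff} give $|\nabla v|\le CAr^{3/4}$. We have
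\[
\big||\nabla\varphi_u|-P+\partial_rv\big|\le C\frac{|\nabla v|^2}P\le CA^2,\qquad
\Big|n-e_r+\frac{\nabla_\tau v}P\Big|\le C\frac{|\nabla v|^2}{P^2}\le CA^2r^{-1/2}.
\]
Indeed, where $|\nabla v|\le P/2$ the regularization is inactive and this is Taylor's formula; elsewhere the bounds are immediate. Let $\psi$ be given by \eqref{lin} with $\sigma=u-\rho$. The first bound shows that $v-\psi$ solves \eqref{back} with a source $O(A^2)$, so $|\nabla(v-\psi)|\le CA^2r^{3/4}$. Therefore
\[
n-e_r=-\nabla_\tau\psi/P+O(A^2)=O(A)\quad\text{in }L^\infty(0,\infty;L^{3d/2}).
\]
Since $f$ is Lipschitz, Proposition~\ref{pr:FP} gives $\|\tilde\rho-\rho\|_\infty\le CA$. In the same space we then have
\[
f(\tilde\rho)n-f(\rho)e_r=f'(\rho)(\tilde\rho-\rho)e_r-f(\rho)\nabla_\tau\psi/P+O(A^2),
\]
and a second use of Proposition~\ref{pr:FP} proves \eqref{taylor}.

\step{4}{Conclusion}
By \eqref{taylor}, $I-\Phi_\delta$ has degree $-1$ on a small ball around $\rho$ that does not depend on $\delta$. So $\Phi_\delta$ has a fixed point $u_\delta$ outside this ball. Along a sequence $\delta\to0$, we have $u_\delta\to u\ne\rho$ and $\nabla\varphi_{u_\delta}\to\nabla\varphi_u$ uniformly, and the associated fields $n_\delta$ converge weakly-$*$ to a field $n$ with $|n|\le1$. Since $0\le n_\delta\cdot\nabla\varphi_{u_\delta}+|\nabla\varphi_{u_\delta}|\le\delta L$, we get $n\cdot\nabla\varphi_u=-|\nabla\varphi_u|$. Thus $(u,\varphi_u)$ solves \eqref{MFG}. As $u\ne\rho$, it is not radial.
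\end{proof}

\subsection{Choice of the data}

The motion along a ray, seen from a frame moving at unit speed, will be described by the following problem on $\R$:
\begin{equation}\label{ray}
\partial_t\mu^i=\eta\partial_y^2\mu^i+\partial_y\big(g(t^{1-d}\mu)\mu^i\big),\qquad\mu^i(0)=\delta_{y_i},\qquad\mu=\sum_{i=1}^km_i\mu^i.
\end{equation}
Here $\eta>0$, $y_1>\dots>y_k$, $m\in(0,\infty)^k$, and, for a parameter $\Gamma\ge0$,
\begin{equation}\label{g}
g(z)=h(z)+\frac\Gamma L\,h\big(\sqrt\eta\,L^{d-1/2}z\big),\qquad h(z)=1-(1+z^2)^{-1/4}.
\end{equation}
The functions $h$, $h'$, and $zh'(z)$ are bounded. On $[0,\infty)$, $h$ is strictly increasing and $zh(z)$ is strictly convex, since $(zh)'=1-(1+z^2/2)(1+z^2)^{-5/4}$. The function $g$ inherits these properties.

The sum $\mu$ solves a closed equation whose flux is Lipschitz in $\mu$, uniformly in $t$. Duhamel's formula in $L^\infty_tL^1_y$ then shows that \eqref{ray} has a unique solution, which depends continuously on $m$. For $t>0$, the $\mu^i(t)$ are smooth probability densities with Gaussian tails. The mean delay of group $i$ is
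\[
U_i(m)=\int_0^L\!\!\int_\R g(t^{1-d}\mu)\mu^i\,dy\,dt.
\]

\begin{proposition}\label{pr:ray}
One can choose $k$, $(y_i)$, $\eta,L,\Gamma>0$, an open ball $B\Subset(0,\infty)^k$, and $u_*\notin U(\partial B)$ so that $\deg(U,B,u_*)=-1$.
\end{proposition}

The proof is in Appendix~\ref{app}. We fix these objects and introduce a small parameter $\e>0$. For radial functions, write $\av u=\int_0^Lu\,r^{d-1}dr$. We take
\begin{equation}\label{data}
\Omega=B_L,\qquad\nu=\eta\e^2,\qquad\kappa(z)=1-\e g(\e z),\qquad r_0=\sqrt\e,\qquad\rho_0=\sum_im_i\rho_0^i,
\end{equation}
with $m\in\overline B$. Each $\rho_0^i\ge0$ is smooth, radial, supported in $\{|r-r_0-\e y_i|\le\e^2\}$, bounded by a power of $1/\e$, and normalized by $\av{\rho_0^i}=1$. For small $\e$, $\kappa$ has the properties required in Theorem~\ref{th:non}, and
\begin{equation}\label{kappa}
|\kappa-1|+|f'-1|+|z\kappa'(z)|\le C\e,\qquad|\kappa'|\le C\e^2.
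\end{equation}

From now on, $c$ and $C$ are independent of $\e$ and $m$, and limits as $\e\to0$ are uniform in $m$. The letter $E$ denotes any bound of the form $e^{C/\e}$, and $\omega$ any bound of the form $\exp(-c\e^{-3/2})$.

\subsection{Estimates on the radial solution}

Let $(\rho,\varphi)$ solve \eqref{radial}, and put
\[
\rho^i(t)=\cS_{Ke_r}(t,0)\rho_0^i,\qquad\sigma^i(t)=\cS_{f'(\rho)e_r}(t,0)\rho_0^i.
\]
Then $\rho=\sum m_i\rho^i$ and $\sigma^i=\partial\rho/\partial m_i$. For $b\in\{K,f'(\rho)\}$, consider the radial diffusion
\[
dR_s=\big(b(s,R_s)+\nu(d-1)/R_s\big)\,ds+\sqrt{2\nu}\,dW_s,
\]
killed at $L$. It never reaches $0$. Let $\mathsf P^b_{t,r}(s)$ be its law at time $s$ when $R_t=r$, and $\mathsf P_i^b(s)$ its law when $R_0$ has density $r^{d-1}\rho_0^i$. Thus $\mathsf P_i^K$ and $\mathsf P_i^{f'(\rho)}$ have densities $r^{d-1}\rho^i$ and $r^{d-1}\sigma^i$.

Since $b\ge3/4$, comparison with a Brownian motion with constant drift gives, for $R_t=r$ and $A>0$,
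\begin{equation}\label{late}
\mathbb P\big(R_s\le r+(s-t)/2-A\text{ at some time $s\ge t$ before death}\big)\le e^{-A/(4\nu)}.
\end{equation}
In particular, the lifetime has an exponential tail, uniformly in $\e$ and in the starting point. Moreover, the mass of $\rho^i(t)$ in $\{r\le3r_0/5+t/4\}$ is at most $e^{-c(r_0+t)/\nu}$. Local boundedness estimates on cylinders of radius and duration $\nu$ lose only a power of $\e$, so
\begin{equation}\label{empty}
\rho^i,\sigma^i\le E\ \text{ in }Q,\qquad\rho^i\le e^{-c(r_0+t)/\nu}\ \text{ in }D:=\{r\le r_0/2+t/4\}.
\end{equation}
Note that $t\le4L$ on the complement $D^c$.

Suppose that $R_t=r\ge r_0/2$. Call a path \emph{regular} if $R_s\ge r_0/4+(s-t)/2$ until its death, which then occurs by time $t+2L$. By \eqref{late}, irregular paths have probability at most $\omega$. On regular paths, $R$ agrees until its death with the unkilled process $\hat R$ whose drift is replaced by $1$ outside $[r_0/4,L]$. By \eqref{kappa},
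\begin{equation}\label{Y}
Y_s=(\hat R_s-r_0-s)/\e\quad\text{satisfies}\quad dY_s=O(1)\,ds+\sqrt{2\eta}\,dW_s.
\end{equation}
Consequently $\hat R_s$ has density at most $C\e^{-1}(s-t)^{-1/2}$ for $0<s-t\le2L$.

\begin{lemma}\label{le:forget}
For each $\theta>0$, each $i$, and both choices of $b$,
\[
\sup_{t\le\e^{1/4}}\big\langle\rho^i(t)\,\|\mathsf P^b_{t,\cdot}(\theta)-\mathsf P_i^b(\theta)\|_{TV}\big\rangle\to0\qquad\text{as }\e\to0.
\]
\end{lemma}

\begin{proof}
By \eqref{Y}, under $\mathsf P_i^K(t)$ the variable $y=(r-r_0-t)/\e$ tends to $y_i$ in probability, uniformly for $t\le\e^{1/4}$. Fix $0<\theta'<\min\{\theta,L\}$. By the Girsanov formula and Pinsker's inequality, the law of $Y_{\theta'}$ given $Y_t=y$ is within $C\sqrt{\theta'}$, in total variation, of the Gaussian law with mean $y$ and variance $2\eta(\theta'-t)$. Death before $\theta'$ has probability $o(1)$. So the quantity in the statement, with $\theta'$ in place of $\theta$, is at most $C\sqrt{\theta'}+o(1)$. Total variation does not increase from $\theta'$ to $\theta$, and $\theta'$ is arbitrarily small.
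\end{proof}

\begin{lemma}\label{le:P}
We have $r/E\le P\le C$ everywhere, and $P\ge c$ for $r\ge2\e$.
\end{lemma}

\begin{proof}
\step{1}{A gradient estimate}
Let $\mathcal T_t$ be the Dirichlet semigroup of $\nu\Delta+\partial_r$ on radial functions. We claim that
\begin{equation}\label{grad}
\|\partial_r\mathcal T_tu\|_\infty\le(\nu t)^{-1/2}\|u\|_\infty.
\end{equation}
We double the variables, as in \cite{AC}. Let $|u|\le1$. The radial drift $b_1(r)=1+\nu(d-1)/r$ is positive, so $|\mathcal T_tu(r)|\le\operatorname{erf}\big((L-r)/(2\sqrt{\nu t})\big)$. For $r<r'$, the function $Z=\pm(\mathcal T_tu(r)-\mathcal T_tu(r'))$ solves
\[
\partial_tZ=\nu(\partial_r-\partial_{r'})^2Z+b_1(r)\partial_rZ+b_1(r')\partial_{r'}Z.
\]
Since $b_1$ is decreasing, $\bar Z=2\operatorname{erf}\big((r'-r)/(4\sqrt{\nu t})\big)$ is a supersolution. It dominates $Z$ at $t=0$, at $r=r'$, and at $r'=L$, while $\partial_r(Z-\bar Z)>0$ at $r=0$. Hence $Z\le\bar Z$, which gives \eqref{grad}.

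\step{2}{Upper bound}
By \eqref{P0}, $0\le P_0\le1$, and $P_0\to1$ uniformly on $\{r\ge\e\}$. Comparison in \eqref{radial} gives $\Psi\le\varphi\le(1+C\e)\Psi$. So $v=(\varphi-\Psi)/\e$ satisfies
\[
0\le v\le C(L-r),\qquad-\partial_tv-\nu\Delta v-\partial_rv=g(\e\rho)P,\qquad P=P_0-\e\partial_rv.
\]
Duhamel's formula on $[t,t+\theta]$ and \eqref{grad} yield $\e\|\partial_rv\|_\infty\le C\theta^{-1/2}+C\theta^{1/2}\|P\|_\infty$. A small fixed $\theta$ gives $P\le C$.

\step{3}{Lower bound near the boundary}
Let $\zeta(r)$ be a standard cutoff, equal to $1$ for $r\ge L-\theta$ and to $0$ for $r\le L-2\theta$. Then $|\zeta v|\le C\theta$, and $\zeta v$ solves the same equation with source
\[
\zeta g(\e\rho)P-\zeta'v-2\nu\zeta'\partial_rv-\nu v\Delta\zeta.
\]
For $\e\le\theta$, this source is bounded independently of $\theta$. Duhamel's formula now gives $|P-P_0|\le C\sqrt\theta$ for $r\ge L-\theta$. We fix $\theta$ so that $P\ge1/2$ there.

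\step{4}{Lower bounds inside}
Let $2\e\le r\le L-\theta$. By \eqref{eqP}, $\tilde P(s,y)=P(t+s,r+s+\e y)$ solves
\[
-\partial_s\tilde P=\eta\partial_y^2\tilde P+\partial_y(\tilde b\tilde P),\qquad|\tilde b|\le C,
\]
on $[0,\theta/2]\times(-1,A+1)$, for any fixed $A$ and small $\e$. Since $v$ is bounded, $\int_0^A\tilde P(\theta/4,y)\,dy\ge A/2-C$, with $C$ independent of $A$. Fix $A$ so that this is at least $1$. Harnack's inequality gives $P(t,r)=\tilde P(0,0)\ge c$.

Finally, rescale time and space by $\nu$ in \eqref{eqp}. The diffusion coefficient becomes $1$, the drift stays bounded, and the potential is at most $C/r$. A chain of $O(1/\e)$ Harnack inequalities joins any point with $r\le2\e$ to a later point with $r=2\e$. Hence $P/r\ge1/E$.
\end{proof}

\begin{lemma}\label{le:det}
The map $U_i^\e(m)=\e^{-1}\av{\rho_0^i(\varphi(0)-\Psi)}$ is smooth. For every small $\e$ there is $m\in B$ with $\det DU^\e(m)\le-c$.
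\end{lemma}

\begin{proof}
Smoothness follows as in Step~1 of Proposition~\ref{pr:crit}. By \eqref{diff} and duality,
\[
U_i^\e=\int_0^\infty\av{\rho^ig(\e\rho)P_0}\,dt.
\]
Write $r=r_0+t+\e y$, $\mu_\e^i(t,y)=\e r^{d-1}\rho^i(t,r)$, and $\mu_\e=\sum m_i\mu_\e^i$. On domains that exhaust $(0,L)\times\R$,
\[
\partial_t\mu^i_\e=\eta\partial_y^2\mu^i_\e+\partial_y\Big(\big(g(r^{1-d}\mu_\e)-\eta\e(d-1)/r\big)\mu^i_\e\Big).
\]
Let $\e\to0$ along a sequence, with convergent masses. Interior estimates give locally uniform convergence along a subsequence. By \eqref{Y}, the $\mu^i_\e(t)$ are tight for $t<L$, and their limits have initial data $\delta_{y_i}$. The limit is therefore the solution of \eqref{ray}, and the convergence holds in $L^1(\R)$ for each $t\in(0,L)$. By \eqref{late} and \eqref{Y}, $\int_L^\infty\av{\rho^i}\,dt\to0$. Hence $U^\e\to U$ uniformly on $\overline B$.

Fix a smooth probability density $\zeta$ on $\R^k$ supported sufficiently near $u_*$. By Proposition~\ref{pr:ray}, $\int_B\zeta(U^\e)\det DU^\e\,dm=-1$ for small $\e$, and the conclusion follows.
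\end{proof}

\subsection{Reduction of the linearized operator to a matrix}

Fix $\beta\ge1$, and choose $\ell=\ell(\e)$ so that $\Lambda:=\ell(\ell+d-2)\sim\beta\e^{-1/2}$. Set $a=\Lambda K/(Pr^2)$. By Lemma~\ref{le:P} and \eqref{kappa},
\begin{equation}\label{aw}
0\le w\le C\e^2,\qquad\rho^iw\le C\e,\qquad\e a\le\frac{C\beta r_0}{(r_0+t)^2}\ \text{ on }D^c.
\end{equation}
For a bounded profile $\sigma(t,r)$, define
\[
l_i(\sigma)=\frac1\e\int_0^\infty\av{\rho^iw\sigma}\,dt,\qquad
s_i=\e m_i\int_0^\infty\av{a\rho^i\one_{D^c}}\,dt,\qquad
\mathcal R\sigma=-\sum_is_il_i(\sigma)\sigma^i.
\]
We have
\begin{equation}\label{matrix}
l_i(\sigma^j)=\partial U_i^\e/\partial m_j,\qquad c\beta\le s_i\le C\beta,
\end{equation}
with $c,C$ independent of $\beta$. The identity comes from differentiating \eqref{radial} in $m_j$, and the upper bound from \eqref{aw}. For the lower bound, note that for $t\le r_0$ most of the mass of $\rho^i(t)$ lies in $D^c\cap\{r\le3r_0\}$, where $\e a\ge c\beta/r_0$.

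We measure profiles by the norm
\[
\|\sigma\|_*=[\sigma]+\exp(-\e^{-5/4})\|\sigma\|_\infty,\qquad[\sigma]=\Big(\int_0^{6L}\av{|\sigma(t)|}^4\,dt\Big)^{1/4},
\]
which is equivalent to $\|\cdot\|_\infty$ for fixed $\e$. The weight is chosen so that $E\exp(-\e^{-5/4})\to0$, while $\omega E\exp(\e^{-5/4})$ is still a bound of type $\omega$. By \eqref{empty} and \eqref{aw},
\begin{equation}\label{bdd}
|l_i(\sigma)|\le C\|\sigma\|_*,\qquad\|\sigma^i\|_*\le C.
\end{equation}

\begin{lemma}\label{le:red}
For fixed $\beta$, the operator norm of $\cK_\ell-\mathcal R$ with respect to $\|\cdot\|_*$ tends to $0$ as $\e\to0$.
\end{lemma}

\begin{proof}
Let $\|\sigma\|_*\le1$. In this proof, constants may depend on $\beta$.

\step{1}{Representation formulas}
On harmonics of degree $\ell$, the angular part of $-\nu\Delta$ acts as an extra killing at rate $\nu\Lambda/r^2$. The profile of $\psi$ in \eqref{lin} is thus
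\[
\psi(t,r)=\mathbb E_{t,r}\int(w\sigma)(s,R_s)\,ds,
\]
where $b=K$, the extra killing is in force, and the integral runs until death. Let $\psi^0$ be the same expression without the extra killing, so that $\av{\rho_0^i\psi^0(0)}=\e l_i(\sigma)$. Likewise,
\[
\cK_\ell\sigma=-\mathcal G(a\rho\psi),
\]
where $r^{d-1}\mathcal Gj$ is the density of particles that are emitted with signed intensity $j\,r^{d-1}dr\,dt$ and follow $R$, with $b=f'(\rho)$ and the extra killing. We have
\begin{equation}\label{G}
\sup_s\av{|\mathcal Gj(s)|}\le\int_0^\infty\av{|j|}\,dt,\qquad\|\mathcal Gj\|_\infty\le E\|rj\|_\infty.
\end{equation}
For the second bound, discard the extra killing. The mass is then at most $C\|rj\|_\infty$ by \eqref{late}, and local boundedness at scale $\nu$ applies because $1/r\in L^{3d/4}(\Omega)$ and $3d/4>d/2$.

Along a regular path, the total extra killing rate is at most $C\nu\Lambda/r_0\le C\e$.

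\step{2}{Bounds on $\psi$}
The Markov property gives
\begin{equation}\label{psi1}
\av{\rho^i(t)|\psi(t)|}\le\int_t^\infty\av{\rho^iw|\sigma|}\,ds\le C\e.
\end{equation}
Suppose that $\sigma$ vanishes for $r<\bar r$. The bound on the density of $\hat R$, \eqref{aw}, and H\"older's inequality in time give
\begin{equation}\label{psi2}
|\psi|+|\psi^0|+\e^{-1}|\psi-\psi^0|\le C\e\,\bar r^{1-d}+\omega\qquad\text{for }t\le4L,\ r\ge r_0/2.
\end{equation}
The term $\omega$ accounts for irregular paths. Regular paths stay above $r_0/4$, so \eqref{psi2} holds for every $\sigma$ with $\bar r=r_0/4$.

Everywhere, $|\psi|,|\psi^0|\le C\|\sigma\|_\infty$. For $r\le\nu$ and small $\e$,
\[
(-\nu\Delta-K\partial_r+\nu\Lambda/r^2)\,r^2=\nu(\Lambda-2d)-2Kr\ge\nu,
\]
so comparison gives $|\psi|\le E\|\sigma\|_\infty r^2$. With \eqref{empty} and Lemma~\ref{le:P}, this yields $|ra\rho\psi|\le\omega e^{-t}$ on $D$. On $D^c$, \eqref{psi2} yields $|ra\rho\psi|\le E$. Therefore $\|\cK_\ell\sigma\|_\infty\le E$, and also $\|\mathcal R\sigma\|_\infty\le E$. It remains to show that $[\cK_\ell\sigma-\mathcal R\sigma]\to0$, and in doing so we may discard the part of the source $a\rho\psi$ that lies in $D$.

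\step{3}{The function $\psi$ is nearly constant on each shell}
We claim that, uniformly in $\sigma$,
\begin{equation}\label{const}
\sup_{t\le\e^{1/4}}\av{\rho^i(t)\,|\psi(t)-\e l_i(\sigma)|}=o(\e).
\end{equation}
Fix a small $\theta>0$, and split $\sigma$ according to the sets $\{t<\theta\}$, $D\cap\{t\ge\theta\}$, and $D^c\cap\{t\ge\theta\}$. By the first inequality in \eqref{psi1}, the first part contributes at most $C\e\theta^{3/4}$ and the second at most $\omega$.

For the third part, \eqref{psi2} holds with $\bar r=\theta/4$. The region $r<r_0/2$ again contributes only $\omega$, by \eqref{late} and \eqref{empty}. So we may replace $\psi$ by $\psi^0$, with an error $C_\theta\e^2$. Since this part of $\sigma$ vanishes before time $\theta$,
\[
\psi^0(t,r)-\e l_i(\sigma)=\int\psi^0(\theta,\cdot)\,d\big(\mathsf P^K_{t,r}(\theta)-\mathsf P^K_i(\theta)\big).
\]
By \eqref{psi2} and Lemma~\ref{le:forget}, the contribution is $o(\e)$ for fixed $\theta$. Letting $\theta\to0$ proves \eqref{const}.

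\step{4}{Conclusion}
The weight $r_0/(r_0+t)^2$ in \eqref{aw} has integral $1$, and its integral over $t\ge\e^{1/4}$ is at most $\e^{1/4}$. Hence \eqref{psi1} and \eqref{const} give
\[
\int_0^\infty\av{a\rho^i\one_{D^c}|\psi-\e l_i(\sigma)|}\,dt\to0.
\]
Let $j_i=\e m_ia\rho^i\one_{D^c}$. By \eqref{G}, $[\cK_\ell\sigma+\sum_il_i(\sigma)\mathcal Gj_i]\to0$.

The source $j_i$ has total mass $s_i$, and all but $o(1)$ of it is emitted before time $\e^{1/4}$. The extra killing removes a mass $o(1)$. So \eqref{aw} and Lemma~\ref{le:forget}, now with $b=f'(\rho)$, give $\av{|\mathcal Gj_i(\theta)-s_i\sigma^i(\theta)|}\to0$ for every $\theta>0$. By dominated convergence, $[\mathcal Gj_i-s_i\sigma^i]\to0$. In view of \eqref{bdd}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:non}]
Take the data \eqref{data}, with $m$ given by Lemma~\ref{le:det}. Let $\Sigma=\operatorname{diag}(s_i)$ and $J=DU^\e(m)$. By \eqref{matrix} and \eqref{bdd}, $J$ is bounded independently of $\e$ and $\beta$. Moreover $\det J\le-c$ and $\|\Sigma^{-1}\|\le C/\beta$. We can thus fix $\beta$ so large that, for all small $\e$,
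\[
\det(I+\Sigma J)=\det\Sigma\,\det(\Sigma^{-1}+J)\le-1.
\]
The non-zero eigenvalues of $\mathcal R$, with their multiplicities, are those of $-\Sigma J$. So $I-\mathcal R$ is invertible and has index $-1$. Its inverse is
\[
\sigma\longmapsto\sigma-\sum_i\big((I+\Sigma J)^{-1}\Sigma\,l(\sigma)\big)_i\,\sigma^i,
\]
which is bounded for $\|\cdot\|_*$ uniformly in $\e$. By Lemma~\ref{le:red}, for small $\e$ the segment from $I-\mathcal R$ to $I-\cK_\ell$ consists of invertible operators. Hence $I-\cK_\ell$ is invertible and $N_\ell$ is odd.

Proposition~\ref{pr:crit} now gives a solution with a continuous non-radial density, for the radial datum $s\rho_0$. Its rotations are solutions with the same datum. They form a continuum, because $SO(d)$ is connected and acts transitively on spheres. The radial solution is given by \eqref{radial}.
\end{proof}

\appendix

\section{Delays in a one-dimensional conservation law}\label{app}

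This appendix proves Proposition~\ref{pr:ray}. The first term of \eqref{g} acts at times of order one, when each group is delayed by the group ahead of it. The second acts much later, when the groups have mixed, and adds a common delay. We study the first term alone to begin with. So let $g=h$ in \eqref{ray}, let $m$ range over a compact subset of $(0,\infty)^k$, and set
\[
\bar U_i^\eta(m)=\int_0^\infty\!\!\int_\R h(t^{1-d}\mu)\mu^i\,dy\,dt,\qquad M(t,y)=\int_y^\infty\mu(t,y')\,dy',\qquad S_j=\sum_{i\le j}m_i.
\]
With $F(t,\mu)=\mu h(t^{1-d}\mu)$, the cumulative mass solves
\begin{equation}\label{M}
\partial_tM+F(t,-\partial_yM)=\eta\partial_y^2M.
\end{equation}

\begin{lemma}\label{le:bound}
For each $t_1\in(0,1]$, $\mu$ is bounded on $[t_1,\infty)\times\R$ independently of $\eta$.
\end{lemma}

\begin{proof}
Let $u=\mu/(1+M)$ and $z=t^{1-d}\mu$. From \eqref{M},
\[
\partial_tu=\eta\partial_y^2u+\big(h(z)+zh'(z)-2\eta u\big)\partial_yu-zh'(z)u^2.
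\]
If $t_1/2\le t\le t_1$ and $u\ge1$, then $1\le z\le Cu$, so $zh'(z)\ge cz^{-1/2}\ge cu^{-1/2}$. Thus $\bar u=\max_yu$ satisfies $\bar u'\le-c\bar u^{3/2}$ whenever $\bar u\ge1$, and this bounds $\bar u(t_1)$. After time $t_1$, use the maximum principle for $\mu$.
\end{proof}

\begin{lemma}\label{le:visc}
There is $c_0=c_0(d)>0$ such that, as $\eta\to0$, $\bar U^\eta$ converges locally uniformly to the map
\[
\bar U_i(m)=y_i-\int_0^1Z(S_{i-1}+sm_i)\,ds,\qquad Z(N)=\min_{j:\,S_{j-1}<N}\big\{y_j-c_0(N-S_{j-1})^{1/d}\big\}.
\]
\end{lemma}

\begin{proof}
We argue along a sequence $\eta\to0$ with convergent masses. Fix $T\ge1$.

\step{1}{The total density}
Extended by $0$ for $\mu<0$, the function $F$ is convex and $1$-Lipschitz in $\mu$, and continuous up to $t=0$. Let $\mathcal F_T=\int_0^TF(t,\cdot)\,dt$, and let $\mathcal F_T^*$ be its Legendre transform. For a bounded Lipschitz datum $M_0$, the solutions of \eqref{M} converge to the viscosity solution of the equation with $\eta=0$. At time $T$, that solution equals
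\[
\inf_{x\ge0}\{M_0(y+x)+\mathcal F_T^*(x)\}.
\]
Indeed, this is a composition of Hopf--Lax formulas when $F$ is piecewise constant in $t$, and the general case follows by approximation. Our datum $\sum m_j\one_{\{y<y_j\}}$ lies between two arbitrarily close translates of a non-increasing Lipschitz function. By comparison, the formula therefore gives the limit of $M(T,y)$ for almost every $y$. It follows that the inverse function $Z^\eta_T$ of $M(T,\cdot)$ converges almost everywhere on $(0,S_k)$ to
\[
Z_T(N)=\min_{j:\,S_{j-1}<N}\{y_j-A_T(N-S_{j-1})\},\qquad A_T(N)=\inf_{\mu>0}\frac{N+\mathcal F_T(\mu)}\mu.
\]
The convergence also holds in $L^1$, since the second moments of $\mu(T)$ are bounded. As $T\to\infty$,
\[
\frac{\mathcal F_T(\mu)}\mu\ \uparrow\ \mu^{1/(d-1)}\int_0^\infty h(t^{1-d})\,dt,
\]
and the integral is finite because $h(z)\le\min\{1,z^2\}$. All these functions are increasing in $\mu$. Hence $A_T(N)\uparrow c_0N^{1/d}$ for some $c_0>0$, and $Z_T\to Z$ boundedly.

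\step{2}{The groups keep their order}
Let $\gamma_i(t)$ be the image of $\mu^i(t)$ under $M(t,\cdot)$. The image of $\mu(t)$ is the Lebesgue measure on $(0,S_k)$, so $\gamma_i(t)$ has density at most $1/m_i$. Since $0\le h\le1$, $\mu^i(t_1)$ concentrates on $[y_i-t_1,y_i]$ as $\eta\to0$. Fix $t_1\le1$ so small that these intervals are disjoint. Then $\gamma_i(t_1)$ converges to the uniform law on $(S_{i-1},S_i)$.

For a smooth function $\zeta$, \eqref{ray} and \eqref{M} give
\[
\frac d{dt}\int\zeta(M)\mu^i\,dy=\eta\int\mu^i\big(\zeta''(M)\mu^2-2\zeta'(M)\partial_y\mu\big)\,dy.
\]
By Lemma~\ref{le:bound} and the energy identity, $2\eta\int_{t_1}^T\!\int(\partial_y\mu)^2\le\int\mu(t_1)^2\le C$. The integral of the right-hand side over $(t_1,T)$ is therefore $O(\sqrt\eta)$. So the density of $\gamma_i(T)$ converges weakly-$*$ to that of the same uniform law.

\step{3}{The delays}
By Steps 1 and 2,
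\[
\int_0^T\!\!\int h(t^{1-d}\mu)\mu^i=y_i-\int y\,\mu^i(T)\,dy=y_i-\int Z_T^\eta\,d\gamma_i(T)
\]
converges to $y_i-\int_0^1Z_T(S_{i-1}+sm_i)\,ds$. By Lemma~\ref{le:bound}, $h(t^{1-d}\mu)\le Ct^{-2}$ for $t\ge1$, so the times $t\ge T$ contribute at most $C/T$. Let $T\to\infty$.
\end{proof}

\begin{lemma}\label{le:jac}
Let $\one=(1,\dots,1)$. One can choose $k$, $(y_i)$, and $m^*$ so that $\bar U$ is differentiable at $m^*$ and $\bar J=D\bar U(m^*)$ satisfies
\[
\det\bar J>0,\qquad\one\cdot\bar J^{-1}\one<0.
\]
\end{lemma}

\begin{proof}
Let $\alpha=1/d$, and let $k$ be even with $2^k>3d+1$. For a small $\delta>0$, put $m_i^*=\delta^{i-1}$, $y_1=0$, and
\[
y_j-y_{j+1}=c_0\big((m_j^*+m_{j+1}^*)^\alpha-(m_{j+1}^*)^\alpha\big)>0.
\]
At $m=m^*$, let $Z_j(N)=y_j-c_0(N-S_{j-1})^\alpha$. By concavity, $Z_{j+1}-Z_j$ is strictly decreasing on $[S_j,\infty)$, and it vanishes at $S_{j+1}$. Hence, for $S_{i-1}<N<S_i$ and $i\ge2$, the minimum defining $Z(N)$ is attained only at $j=i-1$.

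Near $m^*$, the function $m\mapsto Z(S_{i-1}+sm_i)$ is Lipschitz uniformly in $s\in(0,1)$, and it is differentiable at $m^*$ for each such $s$. By dominated convergence, $\bar U$ is differentiable at $m^*$, with
\[
(\bar Jx)_1=\frac{c_0\alpha}{1+\alpha}x_1,\qquad
(\bar Jx)_i=c_0\alpha\int_0^1(m^*_{i-1}+sm^*_i)^{\alpha-1}(x_{i-1}+sx_i)\,ds\quad(i\ge2).
\]
This matrix is triangular with positive diagonal. The system $\bar Jx=c_0\alpha\one$ reads
\[
x_1=1+\alpha,\qquad\int_0^1(1+s\delta)^{\alpha-1}(x_{i-1}+sx_i)\,ds=\delta^{(i-2)(1-\alpha)}\quad(i\ge2).
\]
As $\delta\to0$, we get $x_i\to(-2)^{i-1}\alpha$ for $i\ge2$. So $\sum_ix_i\to1-\alpha(2^k-1)/3<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:ray}]
Let $\mathsf G_t(y)=(4\pi t)^{-1/2}e^{-y^2/(4t)}$ and
\[
H(S)=\int_0^1\!\!\int_\R\mathsf G_s\,h(Ss^{1-d}\mathsf G_s)\,dy\,ds.
\]
Since $zh'(z)$ is bounded and positive for $z>0$, $H$ is $C^1$ and $H'>0$. Take $k$, $(y_i)$, and $m^*$ from Lemma~\ref{le:jac}. The Jacobian determinant of $m\mapsto\bar U(m)+\Gamma H(S_k)\one$ at $m^*$ is
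\[
\det\bar J\,\big(1+\Gamma H'(S_k)\,\one\cdot\bar J^{-1}\one\big).
\]
Fix $\Gamma$ so large that this is negative, and let $u_*$ be the value of the map at $m^*$. The map then has degree $-1$ at $u_*$ on a small ball $B$ around $m^*$. By Lemma~\ref{le:visc}, we can fix $\eta>0$ so that the same is true of $\bar U^\eta+\Gamma H(S_k)\one$. It remains to prove that, with the full function $g$ of \eqref{g},
\[
U\to\bar U^\eta+\Gamma H(S_k)\one\quad\text{uniformly on }\overline B\text{ as }L\to\infty.
\]

We have $|g-h|\le\Gamma/L$. By Duhamel's formula, each $\mu^i(t)$ converges in $L^1$ to the solution with $g=h$. The Gaussian bound at $t=1$ and the maximum principle give $\mu\le C$ for $t\ge1$, so $h(t^{1-d}\mu)\le C(1+t)^{-2}$ uniformly in $L$. The contribution of the first term of $g$ to $U_i$ therefore tends to $\bar U_i^\eta$.

For $0<s\le1$, Duhamel's formula also gives
\[
\|\mu^i(sL)-\mathsf G_{\eta sL}(\cdot-y_i)\|_1\le C\int_0^{sL}\frac{(1+t)^{-2}+L^{-1}}{\sqrt{sL-t}}\,dt\to0.
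\]
Hence $\hat\mu^i(s,y)=\sqrt{\eta L}\,\mu^i(sL,\sqrt{\eta L}\,y)$ tends to $\mathsf G_s$ in $L^1(\R)$. In these variables, the contribution of the second term of $g$ is
\[
\Gamma\int_0^1\!\!\int_\R\hat\mu^i\,h\Big(s^{1-d}\sum_jm_j\hat\mu^j\Big)\,dy\,ds,
\]
which tends to $\Gamma H(S_k)$. These limits hold along every convergent sequence of masses, so they are uniform on $\overline B$.
\end{proof}

\end{document}
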